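\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cantor}{{\{0,1\}^\omega}}
\newcommand{\Baire}{{\mathbb{N}^\omega}}
\newcommand{\apart}{\mathrel{\#}}

\title{Computably compact Hausdorff spaces\\ are discontinuous retracts of Cantor space}
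\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all represented spaces that are computably admissible, computably compact and computably Hausdorff. The non-empty ones are exactly the spaces induced by arbitrary idempotent functions on Cantor space. Partial idempotent functions yield exactly the computably admissible computably Hausdorff spaces. As an application, we answer a question left open by Pauly and Tsuiki: a computably compact computably Hausdorff space need not be computably regular. Every compact metrizable space with at least two points is homeomorphic to a counterexample. If we only allow quotients of Baire space by $\Pi^0_1$ equivalence relations, the compact metrizable spaces that occur are precisely the hyperarithmetical ones.

We also show that computable normality, but not computable regularity, characterizes which of our spaces are computably metrizable and which have a computable dyadic subbase.
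\end{abstract}

\section{Introduction}

In computable analysis \cite{weihrauch}, a space is a set whose points have infinite sequences as names, and its topological properties are expressed by what can be computed from names \cite{escardo,pauly,schroder}. A space is computably Hausdorff if inequality is semidecidable. It is computably compact if one can semidecide whether an open set is the whole space, and computably admissible if a point can be recovered from its open neighbourhoods. These definitions do not mention a base, so they apply to function spaces and hyperspaces as well as to metric spaces.

\begin{definition}
A \emph{CCH space} is a represented space that is computably admissible, computably compact and computably Hausdorff.
\end{definition}

The familiar CCH spaces are the $\Pi^0_1$ subsets of the Hilbert cube, and under effective countability assumptions there are no others (see \cite[Section 2.3]{pt} and \cite{pauly-local}, and \cite{debrecht} for the quasi-Polish case). One might expect such assumptions to be redundant. Every represented space has a countable network, and a compact Hausdorff space with a countable network is metrizable. The first step towards an effective version of this fact would be a positive answer to the following question, which \name{Pauly} and \name{Tsuiki} \cite[Section 2.3]{pt} quote from an Oberwolfach problem list and settle for spaces with an effectively open representation.

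\begin{quote}
Is every computably compact computably Hausdorff space computably regular?
\end{quote}

We answer it by describing all CCH spaces. Call a partial function $r : \subseteq \Cantor \to \Cantor$ \emph{idempotent} if $r(r(z))$ is defined and equal to $r(z)$ for all $z \in \dom(r)$. Its range $G_r$ is then its set of fixed points.

\begin{definition}\label{def:retract}
Let $r$ be idempotent. A \emph{witness} for $x \in G_r$ is a closed set $E \subseteq \Cantor$ with
\[ x \in E \subseteq r^{-1}(x). \]
The \emph{retract space} $\X_r$ has underlying set $G_r$. A name of $x$ is a decreasing sequence of clopen sets whose intersection is a witness for $x$.
\end{definition}

We do not require $r$ to be computable, continuous or definable in any way. Nevertheless, we show in Section \ref{sec:retract} that $\X_r$ is a CCH space whenever $r$ is total. Our main result, Theorem \ref{theo:main} in Section \ref{sec:main}, is that every non-empty CCH space has this form up to computable isomorphism. Partial functions $r$ give exactly the computably admissible computably Hausdorff spaces. In particular, each of these becomes a CCH space on adding a single point.

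In Section \ref{sec:separation} we deduce that the answer to the question is negative, whichever compact metrizable topology with at least two points we prescribe (Theorem \ref{theo:nonregular}). The next step of the classical argument fails too, since a computably regular CCH space need not be computably normal. Computable normality, however, does imply computable metrizability, without any assumption on bases (Theorem \ref{theo:metrization}).

Since these examples depend on non-effective parameters, it is natural to ask what happens for spaces that have a finite description.

\begin{definition}\label{def:quotient}
A represented space $\X$ is a \emph{computable quotient of Baire space} if there is a computable surjection $q : \Baire \to \X$ such that every $U \subseteq X$ with $q^{-1}(U)$ open is open, and can be computed from $q^{-1}(U)$.
\end{definition}

Every space with a total representation is such a quotient. For a CCH space, the relation $q(p) = q(p')$ is $\Pi^0_1$, and by admissibility it determines the space up to computable isomorphism. In Section \ref{sec:quotients} we prove that the compact metrizable spaces arising in this way are exactly those with a hyperarithmetical presentation (Theorem \ref{theo:hyp}). Each such CCH space becomes computably metrizable relative to some hyperarithmetical oracle, and no single hyperarithmetical oracle suffices, even for copies of $[0,1]$.

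Several earlier results are close to ours. \name{Neumann}, \name{Pauly}, \name{Pradic} and \name{Valenti} \cite{nppv} construct a computably Hausdorff two-point space whose points cannot be separated by computable open sets. Our Example \ref{ex:two} is a computably compact relative of it. They also study an infinite discrete space of \name{Weihrauch} \cite{weihrauch-regular} that is computably regular but not computably normal. That unique sequential limits do not imply the Hausdorff axiom is classical \cite{franklin}. \name{Hoyrup}, \name{Melnikov} and \name{Ng} \cite{hmn} show that a different notion of effective presentation, which does not involve compactness, is available for all countably based $T_0$ spaces. Our proof of the main theorem identifies a point with the set of all prefixes of its names, in the spirit of \name{Schr\"oder}'s pseudobase representations \cite{schroder}.

\section{Notation and Fundamentals}

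\subsection{Notation}

We write $u \sqsubseteq v$ if $u$ is a prefix of $v$, and $p_{\leq n}$ for the prefix of $p$ of length $n$. The empty word is $\varepsilon$. The set of infinite extensions of a word $u$ is $[u]$, and $[W] = \bigcup_{u \in W}[u]$ for a set $W$ of words. For a map $\delta : \subseteq \Baire \to X$ we put $\delta[u] = \delta([u] \cap \dom(\delta))$, and similarly $\delta[W]$.

We identify $\Cantor \times \Cantor$ and the power set of $\N^*$ with Cantor space. A closed subset of Cantor space is named by a decreasing sequence of clopen sets having it as intersection. By compactness, it is semidecidable whether two closed sets are disjoint and whether a closed set is included in an open set. If $w$ is a finite decreasing sequence of clopen sets, $C_w$ denotes its last term, with $C_\varepsilon = \Cantor$.

\subsection{Background on represented spaces}

We follow \cite{pauly}. A represented space $\X = (X,\delta)$ is a set with a partial surjection $\delta : \subseteq \Baire \to X$, and it carries the final topology of $\delta$. A set $W \subseteq \N^*$ \emph{codes} $U \subseteq X$ if $\delta^{-1}(U) = [W] \cap \dom(\delta)$. In the space $\Op(\X)$ of open sets, a name of $U$ is an enumeration of a set coding $U$. This is equivalent to the usual representation by maps into Sierpi\'nski space. The space $\X$ is
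\begin{itemize}
\item \emph{computably admissible} if $x$ can be computed from $\{U \mid x \in U\} \in \Op(\Op(\X))$;
\item \emph{computably Hausdorff} if $x \neq y$ is semidecidable;
\item \emph{computably compact} if $U = X$ is semidecidable for $U \in \Op(\X)$, and \emph{computably overt} if $U \neq \emptyset$ is;
\item \emph{computably regular} if from $x$ and an open $U \ni x$ we can compute disjoint open sets $V, V'$ with $x \in V$ and $U \cup V' = X$;
\item \emph{computably normal} if from open $U_0, U_1$ with $U_0 \cup U_1 = X$ we can compute disjoint open sets $V_0, V_1$ with $U_0 \cup V_0 = U_1 \cup V_1 = X$;
\item \emph{computably metrizable} if it is computably isomorphic to a subspace of $[0,1]^\omega$.
\end{itemize}
In the definitions of regularity and normality, the output may depend on the names of the input. Subspaces of computably admissible spaces are computably admissible, because open sets can be computably restricted to a subspace.

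Let $\T = \{0,1,\bot\}$. A point $p \in \T^\omega$ is named by the enumerations of $\{(n,i) \mid p(n) = i \neq \bot\}$. A space has a \emph{computable dyadic subbase} in the sense of \cite{pt} iff it is computably isomorphic to a subspace of $\T^\omega$. All our definitions and proofs relativize to an oracle.

\subsection{Apartness and finite covers}

\begin{lemma}\label{lem:cosingleton}
Let $\X$ be computably Hausdorff, so that $x \mapsto X \setminus \{x\} : \X \to \Op(\X)$ is computable.
\begin{enumerate}
\item If this map has a computable inverse, then $\X$ is computably admissible.
\item If $\X$ is a CCH space, then this map has a computable inverse. Hence every computable injection from $\X$ to a computably Hausdorff space has a computable inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From the neighbourhoods of $x$ we compute $\{y \mid x \in X \setminus \{y\}\} = X \setminus \{x\}$.

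(2) We have $x \in U$ iff $U \cup (X \setminus \{x\}) = X$. So $X \setminus \{x\}$ lets us compute the neighbourhoods of $x$, and then $x$. For an injection $j$, we compute $X \setminus \{x\} = \{y \mid j(y) \neq j(x)\}$ from $j(x)$.
\end{proof}

\begin{lemma}\label{lem:data}
Let $\X = (X,\delta)$ be computably Hausdorff.
\begin{enumerate}
\item There is a c.e.~relation $\apart$ on $\N^*$ such that $u \apart v$ implies $\delta[u] \cap \delta[v] = \emptyset$, and any two names of distinct points have prefixes $u, v$ with $u \apart v$.
\item If $\X$ is also computably compact, there is a c.e.~family $\Q$ of finite subsets of $\N^*$ such that $\delta[F] = X$ for all $F \in \Q$, and every set coding $X$ includes a member of $\Q$. In particular, $\X$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u \apart v$ hold if the algorithm for inequality accepts after reading only $u$ and $v$.

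(2) Put $F$ in $\Q$ if the algorithm for compactness accepts after reading only some finite enumeration whose range is $F$. If $W$ codes $U$, then $U = X$ iff $W$ includes a member of $\Q$, since any finite enumeration of a subset of $W$ extends to an enumeration of $W$. If $x \notin \delta[F]$, then $F$ is included in $\{u \mid x \notin \delta[u]\}$, which codes the open set $X \setminus \{x\}$. So $F \notin \Q$. Finally, given an open cover, the words $u$ such that $\delta[u]$ lies in one of its members form a set coding $X$. A member of $\Q$ inside this set yields a finite subcover.
\end{proof}

\section{Retract spaces}\label{sec:retract}

Throughout this section, $r$ is idempotent. We begin by describing the open subsets of $\X_r$.

\begin{definition}
An open set $V \subseteq \Cantor$ \emph{carries} $U \subseteq G_r$ if $r^{-1}(U) \subseteq V$ and $V \cap G_r = U$.
\end{definition}

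\begin{lemma}\label{lem:carry}
A set $U$ is open in $\X_r$ iff some open set carries it. From $U \in \Op(\X_r)$ we can compute a set carrying it, and from any such set we can compute $U \in \Op(\X_r)$.
\end{lemma}
\begin{proof}
Let $W$ code $U$. We discard the words that are not decreasing sequences of clopen sets, and put $V = \bigcup_{w \in W} C_w$. If $r(z) \in U$, then $\{z, r(z)\}$ is a witness for $r(z)$. A name of this witness has a prefix $w \in W$, and $z \in C_w$. So $U \subseteq r^{-1}(U) \subseteq V$. If $x \in C_w \cap G_r$ with $w \in W$, then $w$ extends to a name of the witness $\{x\}$, so $x \in U$. Thus $V$ carries $U$.

Conversely, let $V$ carry $U$ and let $E$ be a witness for $x$. If $x \in U$, then $E \subseteq r^{-1}(U) \subseteq V$. If $E \subseteq V$, then $x \in V \cap G_r = U$. So $x \in U$ is equivalent to the semidecidable condition $E \subseteq V$.
\end{proof}

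\begin{proposition}\label{prop:cch}
The space $\X_r$ is computably admissible and computably Hausdorff. If $\dom(r)$ is a $\Pi^0_1$ class, then $\X_r$ is a CCH space.
\end{proposition}
\begin{proof}
Two witnesses for the same point both contain that point, while witnesses for distinct points lie in distinct fibres of $r$. So two points differ iff the given witnesses are disjoint, which is semidecidable.

Suppose that $Y = \dom(r)$ is $\Pi^0_1$. If $V$ carries $U$, then $U = G_r$ iff $Y \subseteq V$. By Lemma \ref{lem:carry}, $\X_r$ is computably compact. If $V$ carries $G_r \setminus \{x\}$, then $Y \setminus V$ contains $x$ and misses every other fibre, so it is a witness for $x$. By Lemma \ref{lem:cosingleton} (1), $\X_r$ is computably admissible.

For arbitrary $r$, extend $r$ by the identity outside its domain. This does not change the fibres of points of $G_r$. So $\X_r$ is a subspace of a CCH space, and hence computably admissible.
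\end{proof}

Taking complements in Lemma \ref{lem:carry} shows that points and compact sets are described by the same kind of object, much as in \cite{pt}.

\begin{observation}
Let $r$ be total. The closed subsets of $\X_r$ are named by the closed sets $E \subseteq \Cantor$ with $r(E) \subseteq E$, where $E$ stands for $r(E)$. The witnesses are those for which $r(E)$ is a singleton.
\end{observation}

The next lemma lets us prescribe the topology of a retract space.

\begin{lemma}\label{lem:homeo}
Let $\dom(r)$ be $\Pi^0_1$, and let $Y_0$ be closed with $G_r \subseteq Y_0 \subseteq \dom(r)$. Let $f : Y_0 \to K$ be a continuous map to a Hausdorff space such that $f \circ r = f$ on $Y_0$ and $f$ maps $G_r$ bijectively onto $K$. Then $f|_{G_r} : \X_r \to K$ is a homeomorphism.
\end{lemma}
\begin{proof}
For open $O \subseteq K$, the open set $\Cantor \setminus f^{-1}(K \setminus O)$ carries $G_r \cap f^{-1}(O)$. So $f|_{G_r}$ is a continuous bijection from a compact space to a Hausdorff space.
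\end{proof}

\section{Main result}\label{sec:main}

\subsection{Consistent sets of words}

Let $\X = (X,\delta)$ be computably admissible and computably Hausdorff, and fix $\apart$ as in Lemma \ref{lem:data}. A set $\tau \subseteq \N^*$ is \emph{consistent} if there are no $u, v \in \tau$ with $u \apart v$. The consistent sets form a $\Pi^0_1$ class. We say that $\tau$ \emph{contains the name} $p \in \dom(\delta)$ if all prefixes of $p$ belong to $\tau$.

All names contained in a consistent set $\tau$ denote the same point. If there is such a name, we call this point $\pi(\tau)$. For $x \in X$ put
\[ \tau_x = \{u \in \N^* \mid x \in \delta[u]\}. \]
This set is consistent and contains every name of $x$, so $\pi(\tau_x) = x$.

\begin{proposition}\label{prop:types}
Let $Y$ be a $\Pi^0_1$ class of consistent sets such that $\tau_x \in Y$ for all $x \in X$. Define $r_Y(\tau) = \tau_{\pi(\tau)}$ for those $\tau \in Y$ that contain a name. Then $r_Y$ is idempotent, and $x \mapsto \tau_x$ is a computable isomorphism from $\X$ to $\X_{r_Y}$.
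\end{proposition}
\begin{proof}
Since $\pi(\tau_x) = x$, the function $r_Y$ is idempotent and $x \mapsto \tau_x$ is a bijection onto its range. From a name $p$ of $x$ we can compute the closed set
\[ E_p = \{\tau \in Y \mid \tau \text{ contains the name } p\}. \]
It contains $\tau_x$, and $r_Y$ maps all its elements to $\tau_x$. So it is a witness for $\tau_x$.

Conversely, suppose we are given a witness $E$ for $\tau_x$ and an enumeration of a set $W$ coding some $U \in \Op(\X)$. We claim that
\[ x \in U \iff E \subseteq \{\tau \mid \tau \cap W \neq \emptyset\}. \]
If $x \in U$, then each $\tau \in E$ contains a name of $x$, and that name has a prefix in $W$. If the inclusion holds, then there is $u \in \tau_x \cap W$, and $x \in \delta[u] \subseteq U$. The inclusion is semidecidable, so we can compute the neighbourhoods of $x$ from $E$. By admissibility, we can compute $x$.
\end{proof}

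\subsection{Main theorem}

\begin{theorem}\label{theo:main}
Let $\X$ be a non-empty represented space.
\begin{enumerate}
\item $\X$ is computably admissible and computably Hausdorff iff it is computably isomorphic to $\X_r$ for some partial idempotent function $r$ on Cantor space.
\item $\X$ is a CCH space iff it is computably isomorphic to $\X_r$ for some total idempotent function $r$ on Cantor space.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications from right to left are Proposition \ref{prop:cch}. For the converse in (1), apply Proposition \ref{prop:types} to the class of all consistent sets.

For the converse in (2), take $\Q$ from Lemma \ref{lem:data}, and let $Y$ consist of the consistent sets that meet every $F \in \Q$. This is a $\Pi^0_1$ class. It contains each $\tau_x$, because $\delta[F] = X$ for $F \in \Q$. Moreover, every $\tau \in Y$ contains a name. Otherwise, every name would have a prefix outside $\tau$. Then $\N^* \setminus \tau$ would code $X$, and so include a member of $\Q$, which $\tau$ would not meet. Hence $\dom(r_Y) = Y$, and $\X$ is computably isomorphic to $\X_{r_Y}$ by Proposition \ref{prop:types}.

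Extend $r_Y$ to a total function $r$ by sending the complement of $Y$ to one fixed point of $r_Y$. Every witness with respect to $r_Y$ is a witness with respect to $r$. If $E$ is a witness with respect to $r$, then $E \cap Y$ is a witness for the same point with respect to $r_Y$, and it is computable from $E$. So $\X_r$ and $\X_{r_Y}$ are computably isomorphic.
\end{proof}

\begin{corollary}\label{cor:onepoint}
Every computably admissible computably Hausdorff space is computably isomorphic to the complement of a computable point in a CCH space.
\end{corollary}
\begin{proof}
Write the space as $\X_r$. By prefixing a digit, we may assume that $\dom(r) \subseteq [0]$. Now extend $r$ by sending every point outside its domain to $1^\omega$.
\end{proof}

\begin{example}\label{ex:baire}
Apply Corollary \ref{cor:onepoint} to Baire space. The resulting CCH space is compact and has an open subspace that is not locally compact. So its topology is not Hausdorff. Since its points are closed, it is not regular either.
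\end{example}

\section{Applications to separation and metrization}\label{sec:separation}

Example \ref{ex:baire} already answers the question from the introduction, but it does so for a topological reason. We now show that computable regularity also fails when there is no topological obstacle.

\subsection{Failure of computable regularity}

A \emph{separating sequence} for $\X$ is a computable sequence of pairs $(V_{n,0}, V_{n,1})$ of disjoint open sets such that for all $x \neq y$ there is an $n$ with $x \in V_{n,0}$ and $y \in V_{n,1}$. This is called a witness of computable Hausdorffness in \cite{nppv}. The following lemma rests on the fact that the computable names of the whole space are dense among the names of open sets.

\begin{lemma}\label{lem:density}
Let $\X$ be computably Hausdorff.
\begin{enumerate}
\item If $\X$ is computably normal, it has a separating sequence.
\item Let $\X$ be computably regular, let $P \subseteq \Baire$ have a dense computable sequence, and let $q : P \to \X$ be computable. Then there is a computable sequence of pairs of disjoint open sets that separates each $x \in q(P)$ from each $y \neq x$. In particular, a computable point can be separated from any other point by disjoint computable open sets.
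\end{enumerate}
\end{lemma}
\begin{proof}
For a finite enumeration $\sigma$ of words, let $\bar\sigma$ be $\sigma$ followed by infinitely many copies of $\varepsilon$. This is a name of $X \in \Op(\X)$.

(1) Run the algorithm for normality on all pairs $(\bar\sigma_0, \bar\sigma_1)$. These are valid inputs, so we obtain a computable sequence of pairs of disjoint open sets. Given $x \neq y$, consider a run on names of $X \setminus \{x\}$ and $X \setminus \{y\}$. After finitely many steps, it has listed a prefix of a name of $x$ in the first output and a prefix of a name of $y$ in the second. If it has read only $(\sigma_0,\sigma_1)$ by then, the run on $(\bar\sigma_0, \bar\sigma_1)$ lists the same words. So the pair it produces separates $x$ from $y$.

(2) Let $(p_n)$ be computable and dense in $P$, and let $\Phi$ be a computable realizer of $q$. Run the algorithm for regularity on all pairs $(\Phi(p_n), \bar\sigma)$. Given $x = q(p)$ and $y \neq x$, consider a run on $\Phi(p)$ and a name of $X \setminus \{y\}$. It lists prefixes of names of $x$ and $y$ in the two outputs after using finite parts of $p$ and of the second input. Some pair $(p_n, \bar\sigma)$ has the same finite parts. For the last claim, let $P$ consist of one computable name.
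\end{proof}

\begin{example}\label{ex:two}
Let $b \in \Cantor$ be non-computable. Put $r(b) = b$, and $r(z) = 0^\omega$ for $z \neq b$. Then $\X_r$ is a CCH space with two points, and the point $0^\omega$ is computable. The only set carrying $\{0^\omega\}$ is $\Cantor \setminus \{b\}$, which is not a computable open set. By Lemmas \ref{lem:carry} and \ref{lem:density}, $\X_r$ is not computably regular.
\end{example}

\begin{theorem}\label{theo:nonregular}
Let $K$ be a compact metrizable space with at least two points, and let $B$ be any oracle. There is a CCH space homeomorphic to $K$ that is not computably regular relative to $B$.
\end{theorem}
\begin{proof}
Choose a continuous surjection $f : \Cantor \to K$ and a right inverse $g$ of $f$ with $g(f(0^\omega)) = 0^\omega$. Let $A \in \Cantor$ not be computable from $B$. Put $x_0 = (A, 0^\omega)$, and define an idempotent function on $\Cantor \times \Cantor$ by
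\[ r(h,z) = \begin{cases} (A, g(f(z))) & \text{if } h = A,\\ x_0 & \text{otherwise.}\end{cases} \]
Then $\X_r$ is a CCH space. It is homeomorphic to $K$ by Lemma \ref{lem:homeo}, applied to $Y_0 = \{A\} \times \Cantor$ and the map $(A,z) \mapsto f(z)$.

The point $x_0$ is computable, as it has the witness $\Cantor \times \{0^\omega\}$. Let $V$ carry a neighbourhood of $x_0$ other than the whole space. The complement of $V$ is a non-empty closed subset of $\{A\} \times \Cantor$. So $A(n) = i$ iff this complement is included in $\{(h,z) \mid h(n) = i\}$, and every name of $V$ computes $A$. Thus the only $B$-computable open neighbourhood of $x_0$ is the whole space. Now apply Lemma \ref{lem:density} (2) relative to $B$.
\end{proof}

\subsection{The computably metrizable CCH spaces}

We will use Urysohn's construction twice, so we fix notation for it. An \emph{Urysohn system} on $X$ consists of open sets $U^<_d$ and $U^>_d$, for dyadic $d \in [0,1]$, such that
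\[ U^<_0 = U^>_1 = \emptyset, \qquad U^<_d \cap U^>_d = \emptyset, \qquad U^>_d \cup U^<_{d'} = X \ \text{ for } d < d'. \]
The last condition says that $X \setminus U^>_d \subseteq U^<_{d'}$. Given the second, it therefore suffices to check it for adjacent multiples of $2^{-k}$, for each $k$. The function $\varphi(x) = \inf\{d \mid x \notin U^>_d\}$ satisfies, for $a \in [0,1]$,
\begin{equation}\label{eq:urysohn}
\varphi(x) < a \iff \exists d < a \ \ x \in U^<_d, \qquad\quad \varphi(x) > a \iff \exists d > a \ \ x \in U^>_d .
\end{equation}
So $\varphi$ is continuous. It is $0$ outside $U^>_0$ and $1$ outside $U^<_1$.

The next theorem is a counterpart of \name{Schr\"oder}'s effective metrization theorem \cite{schroder-metrization} in which no countable base is assumed. The new ingredient is Lemma \ref{lem:density}; the remaining steps are standard.

\begin{theorem}\label{theo:metrization}
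The following are equivalent for a CCH space $\X$:
\begin{enumerate}
\item $\X$ is computably normal.
\item $\X$ has a separating sequence.
\item $\X$ has a computable dyadic subbase.
\item $\X$ is computably metrizable.
\end{enumerate}
They imply that $\X$ is computably regular. They are equivalent to computable regularity if $\X$ is a computable image of a subset of $\Baire$ that has a dense computable sequence.
\end{theorem}
\begin{proof}
$(1) \Rightarrow (2)$ is Lemma \ref{lem:density} (1).

$(2) \Rightarrow (3)$: Map $x$ to the sequence whose $n$-th entry is $i$ if $x \in V_{n,i}$, and $\bot$ if there is no such $i$. This is a computable injection into $\T^\omega$. From the image of $x$ we compute $X \setminus \{x\} = \bigcup \{V_{n,1-i} \mid x \in V_{n,i}\}$, and then $x$ by Lemma \ref{lem:cosingleton} (2).

$(3) \Rightarrow (2)$: For the representation $\delta$ inherited from $\T^\omega$, the sets $\delta[u]$ are uniformly computable open sets. Use the pairs $(\delta[u],\delta[v])$ with $u \apart v$.

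$(2) \Rightarrow (1)$: Add $(X,\emptyset)$ and $(\emptyset,X)$ to the separating sequence, and close it under the two operations that send $(V_0,V_1)$ and $(V_0',V_1')$ to $(V_0 \cap V_0', V_1 \cup V_1')$ and to $(V_0 \cup V_0', V_1 \cap V_1')$. We obtain a computable family $\mathcal{F}$ of pairs of disjoint open sets. By compactness, it separates any point from any closed set not containing it, and then any two disjoint closed sets. Given $U_0 \cup U_1 = X$, we search $\mathcal{F}$ for a pair with $U_0 \cup V_0 = U_1 \cup V_1 = X$.

$(2) \Rightarrow (4)$: Enumerate all pairs $(U_0,U_1)$ of sets occurring in $\mathcal{F}$ such that $U_0 \cup U_1 = X$. For each of them, we compute an Urysohn system with $U^>_0 = U_0$ and $U^<_1 = U_1$. The sets at the midpoint of adjacent $d < d'$ come from applying (1) to $(U^>_d, U^<_{d'})$. By (\ref{eq:urysohn}), the resulting functions form a computable map $j : \X \to [0,1]^\omega$.

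Let $x \neq y$ have disjoint open neighbourhoods $O$ and $O'$. There are sets $U_0 \supseteq X \setminus O$ and $U_1 \supseteq X \setminus O'$ occurring in $\mathcal{F}$ with $x \notin U_0$ and $y \notin U_1$. They cover $X$, and their function is $0$ at $x$ and $1$ at $y$. So $j$ is injective, and Lemma \ref{lem:cosingleton} (2) gives its computable inverse.

$(4) \Rightarrow (2)$: Pull back a separating sequence for $[0,1]^\omega$.

Finally, normality applied to $(X \setminus \{x\}, U)$ gives regularity, and the last assertion follows from Lemma \ref{lem:density} (2).
\end{proof}

In general, computable regularity is strictly weaker than these conditions.

\begin{example}
Let $A \in \Cantor$ be non-computable, and put $a = 0A$ and $b = 1A$. Let $r$ fix $a$ and $b$, and let $r(0z) = b$ and $r(1z) = a$ for $z \neq A$. Flipping the first digit commutes with $r$, so the map $s$ exchanging the two points of $\X_r$ is computable. As $x = y$ iff $s(x) \neq y$, we can compute both $\{x\}$ and its complement as open sets from $x$. Hence the CCH space $\X_r$ is computably regular. However, a set $V$ carrying $\{a\}$ satisfies $V \cap [1] = [1] \setminus \{b\}$, so its names compute $A$. Thus $\X_r$ has no separating sequence, and is not computably normal.
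\end{example}

\section{Computable quotients of Baire space}\label{sec:quotients}

A compact metrizable space has a \emph{hyperarithmetical presentation} if it is homeomorphic to the completion of a pseudometric on $\N$ whose values form a hyperarithmetical double sequence of reals. Recall that the hyperarithmetical sets are the $\Delta^1_1$ sets, and that they are closed under the $\omega$-th jump. We use three further standard facts; see \cite[Chapter II]{sacks} and \cite[Section 4B]{moschovakis}.
\begin{itemize}
\item[(H1)] Every hyperarithmetical set is computable from the unique infinite path of some computable tree $T \subseteq \N^*$.
\item[(H2)] Let $S$ be $\N$ or $\Baire$. Every $\Pi^1_1$ relation in $S \times \N$ includes the $\Pi^1_1$ graph of a partial function with the same domain. The restriction of such a function to a $\Delta^1_1$ subset of its domain is $\Delta^1_1$.
\item[(H3)] Every $\Sigma^1_1$ subset of a $\Pi^1_1$ set $\D \subseteq \N$ is included in a $\Delta^1_1$ subset of $\D$.
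\end{itemize}

\subsection{Total representations}

The following lemma is well known (cf.~\cite{dbps}).

\begin{lemma}\label{lem:total}
Let $P \subseteq \Baire$ be a non-empty $\Pi^0_2$ set such that $\{u \mid [u] \cap P \neq \emptyset\}$ is c.e. There is a computable surjection from $\Baire$ onto $P$ with a computable right inverse.
\end{lemma}
\begin{proof}
Write $P = \bigcap_n [W_n]$, where the $W_n$ are uniformly c.e.~and closed under extension. Given $p$, let $u_0 = \varepsilon$, and let $u_{n+1}$ be the $p(n)$-th entry in a fixed enumeration of those proper extensions $v \in W_n$ of $u_n$ for which $[v]$ meets $P$. Map $p$ to the limit of the $u_n$. For the inverse, search at each step for an entry that is a prefix of the given element of $P$.
\end{proof}

\begin{example}\label{ex:total}
We construct a CCH space with a total representation that is homeomorphic to $\omega + 1$ and not computably regular. Let $H$ be the halting set. Put $\infty = 0^\omega$ and $e_n = 0^n10^\omega$. If $n$ enters $H$ at stage $t$, put $y_n = 0^n10^t10^\omega$. These points form a $\Pi^0_1$ class $Y$. Let $r(e_n) = e_0$ for all $n$, and let $r$ fix the other points of $Y$. By Lemma \ref{lem:carry}, the points $e_0$ and $y_n$ are isolated in $\X_r$, and the neighbourhoods of $\infty$ are cofinite. So $\X_r$ is homeomorphic to $\omega+1$.

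A closed set $E \subseteq Y$ is a witness iff either it contains $e_0$ and avoids $\infty$ and all $y_n$, or it is a singleton and avoids all $e_n$. This is a $\Pi^0_2$ condition on names. A finite decreasing sequence $w$ extends to a name iff $C_w$ meets $G_r$, which is a c.e.~condition. By Lemma \ref{lem:total}, $\X_r$ has an equivalent total representation.

If $\X_r$ were computably regular, Lemma \ref{lem:density} would separate $e_0$ from $\infty$ by computable open sets, and the one containing $e_0$ would be finite. So some computable open $V \subseteq \Cantor$ would contain all $e_n$ and only finitely many $y_n$. For each $n$ we could find $k$ with $[0^n10^k] \subseteq V$. All but finitely many $n \in H$ would enter $H$ before this stage $k$, making $H$ decidable.
\end{example}

\subsection{Presenting an arbitrary compact space}

For a finite or infinite binary sequence $t$, let $\hat t$ arise by replacing each digit $i$ by $1i$. For finite $t$, we call $\ell_t = \hat t\, 0^\omega$ a \emph{label}. Let $\Lambda$ be the set of labels, and put
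\[ Z = \Lambda \cup \{\hat z \mid z \in \Cantor\}, \qquad Z_t = Z \cap [\hat t\,]. \]
Then $Z$ is a $\Pi^0_1$ class, the labels are isolated and dense in $Z$, and $Z_t = \{\ell_t\} \cup Z_{t0} \cup Z_{t1}$.

\begin{lemma}\label{lem:map}
Let $K$ be an infinite compact metrizable space and $B$ an oracle. There is a continuous surjection $f : Z \to K$ that is injective on $\Lambda$ and has the following properties.
\begin{enumerate}
\item If $K$ is connected, $\varphi : K \to \R$ is continuous and $\varphi \circ f$ is $B$-computable, then $\varphi$ is constant.
\item If $K$ has a hyperarithmetical presentation and $B$ is hyperarithmetical, then the set $N$ of pairs of words $(s,s')$ with $f(Z \cap [s]) \cap f(Z \cap [s']) = \emptyset$ is hyperarithmetical.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a metric on $K$ and a dense sequence $(x_n)$ without repetitions. Let $(O_k)$ list the open balls with centre some $x_n$ and positive rational radius. Let $\nu : \N \to \N$ be computable from $B''$ and eventually dominate every total $B$-computable function. Put $m_0 = 0$ and $m_{k+1} = \max\{m_k + 1, \nu(m_k + k + 1)\}$.

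We define infinite sets $S_t \subseteq \N$, starting with $S_\varepsilon = \N$. Given $S_t$, we partition $S = S_t \setminus \{\min S_t\}$ into $S_{t0}$ and $S_{t1}$ as follows.
\begin{itemize}
\item[(a)] If $|t| = m_k$, and both $\{n \in S \mid x_n \in O_k\}$ and $\{n \in S \mid x_n \notin O_k\}$ are infinite, we take these two sets.
\item[(b)] Otherwise, we choose a convergent subsequence of $(x_n)_{n \in S}$. We let $S_{t1}$ consist of the indices of every second term of it, and put $S_{t0} = S \setminus S_{t1}$.
\end{itemize}
Let $M_t$ be the set of accumulation points of $\{x_n \mid n \in S_t\}$. Then $M_t = M_{t0} \cup M_{t1}$, and in case (b) we have $M_{t0} = M_t$.

Since $\min S_t \geq |t|$, every number is $\min S_t$ for exactly one $t$. Put $f(\ell_t) = x_{\min S_t}$. Now fix $z \in \Cantor$ and $k$. For $t = z_{\leq m_k + 1}$, all but finitely many of the points indexed by $S_t$ lie on the same side of $O_k$, that is, inside it or outside it. So for all sufficiently long $t \sqsubseteq z$, they all do. Any two distinct points of $K$ admit a ball $O_k$ that contains the first and whose closure omits the second. Hence the compact sets $\cl\{x_n \mid n \in S_t\}$ with $t \sqsubseteq z$ shrink to a single point, which we take as $f(\hat z)$. The map $f$ is continuous and injective on $\Lambda$, and $f(Z_t) = \cl\{x_n \mid n \in S_t\} \supseteq M_t$. In particular, $f$ is onto.

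(1) A connected $K$ has no isolated points, so it is the union of the sets $M_t$ with $|t| = m_k + 1$. Only case (b) occurs at the levels strictly between $m_k$ and $m_{k+1}$. Appending zeros to each such $t$, we see that $K$ is covered by $2^{m_k+1}$ sets $f(Z_{t'})$ with $|t'| = m_{k+1}$. Since $Z$ is $\Pi^0_1$, there is a $B$-computable $\mu$ such that $\varphi \circ f$ varies by at most $2^{-n}$ on $Z_t$ whenever $|t| \geq \mu(n)$. For all large $k$ we have $m_{k+1} \geq \mu(m_k+k+1)$. So the interval $\varphi(K)$ has length at most $2^{m_k+1} \cdot 2^{-(m_k+k+1)} = 2^{-k}$ for all large $k$.

(2) We can take the distances between the $x_n$ to be hyperarithmetical. One fixed arithmetical procedure obtains $S_{t0}$ and $S_{t1}$ from $S_t$, $t$, $\nu$ and these distances. So the family $(S_t)$ is computable from the $\omega$-th jump of a hyperarithmetical set. Each $Z \cap [s]$ is a finite union of sets $Z_t$ and single labels, and two compact sets are disjoint iff their distance is positive. Hence $N$ is arithmetical in $(S_t)$ and the distances.
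\end{proof}

\begin{theorem}\label{theo:existence}
Let $K$ be an infinite compact metrizable space and $B$ an oracle. There is a CCH space $\X$ homeomorphic to $K$ with the following properties.
\begin{enumerate}
\item Its set of names has a dense computable sequence. In particular, $\X$ is computably overt.
\item If $K$ is connected, then every $B$-computable function $\X \to \R$ is constant, and $\X$ is not computably regular relative to $B$.
\item If $K$ has a hyperarithmetical presentation and $B$ is hyperarithmetical, then $\X$ is a computable quotient of Baire space.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $f$ from Lemma \ref{lem:map}. For $z \in Z$, let $r(z)$ be the label in the fibre $f^{-1}(f(z))$ if there is one, and the lexicographically least element of this fibre otherwise. Then $r$ is idempotent and $\Lambda \subseteq G_r$. By Proposition \ref{prop:cch} and Lemma \ref{lem:homeo}, $\X = \X_r$ is a CCH space, and $f$ restricts to a homeomorphism from $\X$ to $K$.

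(1) If $w$ is a prefix of a name, then $C_w$ meets $Z$, and so contains a label. Hence $w$ extends to a computable name of this label, uniformly in $w$ and the label.

(2) Let $\varphi : \X \to \R$ be $B$-computable. Identifying $\X$ with $K$, we have $\varphi \circ r = \varphi \circ f$, and this function is continuous on $Z$. For each rational $a$ we can $B$-compute a set $V_a$ carrying $\{x \mid \varphi(x) < a\}$. If $\varphi(r(z)) < a$, then $z \in V_a$. If $z \in V_a \cap Z$, then $z$ is a limit of labels in $V_a$, so $\varphi(r(z)) \leq a$. Thus $\varphi(r(z)) < a$ iff $z \in V_{a'}$ for some $a' < a$. The same argument applies to $-\varphi$. So $\varphi \circ f$ is $B$-computable, and $\varphi$ is constant by Lemma \ref{lem:map} (1). In particular, $\X$ is not computably metrizable relative to $B$. By (1) and Theorem \ref{theo:metrization}, it is not computably regular relative to $B$.

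(3) By Lemma \ref{lem:map} (2) and (H1), there is a computable tree $T$ whose unique infinite path $A$ computes $N$. For $z, z' \in Z$, the relation $f(z) = f(z')$ is $\Pi^0_1$ relative to $A$, and $f(z) \notin f(Z \cap [s])$ is $\Sigma^0_1$ relative to $A$. A point $z \in Z \setminus \Lambda$ belongs to $G_r$ iff $f(z)$ differs from $f(\ell_t)$ for all $t$, and $f(z) \notin f(Z \cap [s])$ whenever $s$ lexicographically precedes $z_{\leq |s|}$. So $G_r$ is $\Pi^0_2$ relative to $A$. Fix a $\Pi^0_1$ formula $\kappa$ and a $\Pi^0_2$ formula $\gamma$ such that
\[ \kappa(z,z',A) \iff z,z' \in Z \wedge f(z) = f(z'), \qquad\quad \gamma(z,A) \iff z \in G_r. \]
The condition $h = A$ is $\Pi^0_1$ without any oracle, as it says that $h$ is a path of $T$. For $h \neq A$, let $h^+$ be what remains of $h$ after deleting its shortest prefix outside $T$. Put
\[ P = \{(z,h) \in Z \times \Baire \mid h = A \ \vee\ z \in \Lambda \ \vee\ (h \neq A \wedge h^+ = A \wedge \gamma(z,h^+))\}. \]
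This set is $\Pi^0_2$. It lies between $\Lambda \times \Baire$ and $Z \times \Baire$, so we can decide which basic open sets meet it. By Lemma \ref{lem:total}, it suffices to verify Definition \ref{def:quotient} with $P$ in place of $\Baire$. We use the surjection $q(z,h) = r(z)$.

From $(z,h) \in P$ we can compute the closed set
\[ \{z\} \cup \{z' \mid h = A \wedge \kappa(z,z',h)\}. \]
If $h = A$, this is the whole fibre of $z$. If $h \neq A$, it is $\{z\}$, and then $z \in G_r$ by the definition of $P$. In both cases it is a witness for $r(z)$. So $q$ is computable.

Now suppose that $q^{-1}(U) = P \cap \bigcup_{(s,w) \in W} [s] \times [w]$, and that we are given an enumeration of $W$. We claim that
\[ V = \bigcup\{[s] \mid (s,w) \in W \text{ for some } w \in T\} \]
carries $U$. If $r(z) \in U$, then $(z,A) \in q^{-1}(U)$, so $z \in V$. Conversely, let $x \in G_r \cap [s]$ with $(s,w) \in W$ and $w \in T$. As $T$ has only one path, $w$ has an extension $w' \notin T$ all of whose proper prefixes are in $T$. Then $(x, w'A) \in P \cap ([s] \times [w])$, so $x = q(x,w'A) \in U$. By Lemma \ref{lem:carry}, $U$ is open and computable from $W$.
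\end{proof}

\subsection{Hyperarithmetical metrization}

For the converse, we carry out Urysohn's construction with $\Pi^1_1$ conditions in place of semidecidable ones.

\begin{theorem}\label{theo:upper}
Let $\X$ be a CCH space that is a computable quotient of Baire space and whose topology is Hausdorff. Then $\X$ is computably metrizable relative to a hyperarithmetical oracle, and it has a hyperarithmetical presentation.
\end{theorem}
\begin{proof}
Let $q$ be as in Definition \ref{def:quotient}, and write $p \sim p'$ for the $\Pi^0_1$ relation $q(p) = q(p')$. The sets $q[u]$ form a countable network of the compact Hausdorff space $X$, so $X$ is metrizable \cite[Section 3.1]{engelking}. The represented space $(X,q)$ is computably compact and computably Hausdorff. Let $\Q$ be the family that Lemma \ref{lem:data} provides for it. For finite $F \subseteq \N^*$, put $K_F = \cl q[F]$.

(i) \emph{The relation $q(p) \in K_F$ is $\Sigma^1_1$.}

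We first recall why $x \in \cl S$ iff some point of $q^{-1}(x)$ lies in $\cl q^{-1}(S)$. One direction is continuity. For the other, let $x \in \cl S \setminus S$, and let $S'$ be the set of terms of a sequence in $S$ converging to $x$. As $S'$ is not closed, neither is $q^{-1}(S')$. A point of $\cl q^{-1}(S') \setminus q^{-1}(S')$ is mapped into $\cl S' \setminus S' = \{x\}$. It follows that
\[ q(p) \in K_F \iff \exists p' \sim p \ \ \forall k \ \ \exists p'' \in [p'_{\leq k}] \ \ \exists p''' \in [F] \quad p'' \sim p'''. \]
Consequently, $\D = \{(F,F') \mid K_F \cap K_{F'} = \emptyset\}$ is $\Pi^1_1$.

(ii) \emph{A hyperarithmetical subset of $\D$ separates points.}

If $p \not\sim p'$, then $(\{p_{\leq k}\}, \{p'_{\leq k}\}) \in \D$ for some $k$. By (H2), a $\Delta^1_1$ function on the $\Sigma^0_1$ set $\{(p,p') \mid p \not\sim p'\}$ selects such a pair. Its range is a $\Sigma^1_1$ subset of $\D$, and so lies in a $\Delta^1_1$ set $\D_0 \subseteq \D$ by (H3). We add $(\emptyset,\emptyset)$ to $\D_0$, and fix a hyperarithmetical enumeration of $\D_0$.

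(iii) \emph{Urysohn systems.}

Let $(F,F') \in \D$. The words $u$ such that $K_{\{u\}}$ misses $K_F$ or misses $K_{F'}$ form a set coding $X$, which includes a member of $\Q$. Splitting this member into two parts, we find $(I,I')$ with
\[ I \cup I' \in \Q, \qquad (F,I') \in \D, \qquad (I,F') \in \D. \]
These conditions are $\Pi^1_1$. By (H2), a partial function with $\Pi^1_1$ graph assigns such an $(I,I')$ to each $(F,F') \in \D$.

For the $n$-th pair $(F,F')$ of $\D_0$, put $F_0 = F$, $F'_1 = F'$ and $F'_0 = F_1 = \{\varepsilon\}$. At the midpoint $e$ of adjacent dyadic numbers $d < d'$, let $(F_e,F'_e)$ be the pair assigned to $(F_d, F'_{d'})$. Then $U^>_d = X \setminus K_{F_d}$ and $U^<_d = X \setminus K_{F'_d}$ form an Urysohn system. Its function $\varphi_n$ is $0$ on $K_F$ and $1$ on $K_{F'}$. By (ii), the continuous map $j = (\varphi_n)_{n} : X \to [0,1]^\omega$ is injective.

(iv) \emph{Complexity of $j$.}

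The map $(n,d) \mapsto (F_d,F'_d)$ is total and has a $\Pi^1_1$ graph, so it is $\Delta^1_1$. Put $x_u = q(u0^\omega)$. By (i) and (\ref{eq:urysohn}), both $\varphi_n(x_u) < a$ and $\varphi_n(x_u) > a$ are $\Pi^1_1$ in $n$, $u$ and rational $a$. The first holds iff $\varphi_n(x_u) > a'$ fails for some rational $a' < a$, so it is $\Delta^1_1$. Hence the dense sequence $(j(x_u))_u$ in $j(X)$ is hyperarithmetical. This gives a hyperarithmetical presentation of $X$.

The supremum and infimum of $\varphi_n \circ q$ on $[u]$ equal those of $\{\varphi_n(x_v) \mid u \sqsubseteq v\}$. So they are uniformly computable from a hyperarithmetical oracle $B$, and by continuity $j \circ q$ is $B$-computable. By Definition \ref{def:quotient}, we can then $B$-compute the preimages of basic open sets under $j$, so $j$ is $B$-computable. Its inverse is $B$-computable by Lemma \ref{lem:cosingleton} (2).
\end{proof}

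\begin{theorem}\label{theo:hyp}
A non-empty compact metrizable space is homeomorphic to a CCH space that is a computable quotient of Baire space iff it has a hyperarithmetical presentation.
\end{theorem}
\begin{proof}
Finite spaces satisfy both conditions. For infinite spaces, combine Theorem \ref{theo:existence} (3) with Theorem \ref{theo:upper}.
\end{proof}

Taking $K = [0,1]$ in Theorem \ref{theo:existence} shows that the bound in Theorem \ref{theo:upper} is optimal.

\begin{corollary}
For every hyperarithmetical $B$ there is a computably overt CCH space that is homeomorphic to $[0,1]$, is a computable quotient of Baire space, and has no non-constant $B$-computable real-valued function.
\end{corollary}

For the spaces in Theorem \ref{theo:hyp}, the map $q$ is a total representation that is computably compact and computably Hausdorff. We do not know whether it can always be chosen computably admissible as well. Example \ref{ex:total} shows that this additional requirement does not restore computable regularity.

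\begin{question}
Does every non-empty compact metrizable space with a hyperarithmetical presentation arise as a CCH space with a total representation?
\end{question}

\end{document}
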